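\documentclass{article}

\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\AKh}{\operatorname{AKh}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\cab}{\operatorname{cab}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BN}[1]{\llbracket #1\rrbracket}

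\title{On geometric complexity of braids and the cost of Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Przytycki and Silvero conjectured that the Khovanov homology of closed braids on a fixed number of strands can be computed in polynomial time, and Kelom\"aki and Sch\"utz proved this for three strands. For any fixed number of strands, we compute integral Khovanov homology in time polynomial in the crossing number and the geometric complexity of the braid. We deduce the conjecture for braids of bounded topological entropy, and its analogue for diagrams with a bounded number of bridges. We also show that the size of the smallest Bar-Natan complex of a braid is polynomially equivalent to its geometric complexity. This determines the running time of the scanning algorithm over a finite field, up to a polynomial, on every braid word. In particular, scanning is polynomial on the powers of a braid exactly when the braid has entropy zero, which answers a question of Kelom\"aki and Sch\"utz about torus links.
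\end{abstract}

\section{Introduction}

The chain complex that defines Khovanov homology \cite{Kh} has exponentially many generators. Computations rely instead on Bar-Natan's scanning algorithm \cite{BN07}, which adds one crossing at a time and simplifies in between. No polynomial time algorithm is expected for all diagrams, because the Jones polynomial is already $\#$P-hard \cite{JVW}. That obstruction disappears for closed braids on a fixed number of strands \cite{MS}, which suggested the following.

\begin{conjecture}[Przytycki, Silvero \cite{PS}]\label{conj}
For each $n$, the Khovanov homology of closed $n$-braids can be computed in time polynomial in the number of crossings.
\end{conjecture}

Kelom\"aki and Sch\"utz \cite{KeS} proved the case $n=3$. They also found $3$-braids on which scanning takes exponential time, and showed that for every $n$ a bounded range of extremal homological degrees can be computed in polynomial time. For $n\geq4$ they asked whether scanning is polynomial even on torus links.

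We show that for every $n$ the cost of computing with a braid is governed by how much it stretches the punctured disc. Let $D_n$ be a disc with $n$ punctures on the real axis, and let $E$ be the union of $n-1$ vertical chords separating consecutive punctures. Regard $\beta\in B_n$ as a mapping class of $D_n$ fixing the boundary. Its \emph{geometric complexity} is
\[
\|\beta\|=1+\text{the minimal number of intersections of $\beta(E)$ with the real axis},
\]
the minimum being over isotopies fixing the boundary and the punctures. We write $\widehat\beta$ for the closure of $\beta$.

\begin{theorem}\label{thm:main}
For every $n$ there is an algorithm which takes a word of length $c$ representing $\beta\in B_n$ and returns $\Kh(\widehat\beta;\Z)$ in time polynomial in $c$ and $\|\beta\|$.
\end{theorem}

For example, $\|\beta\|$ is polynomial in $c$ when the word consists of boundedly many twist regions, each involving any number of strands. This covers torus links and twisted torus links.

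Geometric complexity changes under conjugation. Its conjugation invariant counterpart is the \emph{entropy} $\ent(\beta)$, the logarithm of the largest dilatation of a pseudo-Anosov piece of $\beta$, or $0$ if there is no such piece.

\begin{theorem}\label{thm:entropy}
Conjecture \ref{conj} is true for braids of bounded entropy. More precisely, for every $n$ there is an exponent $a$ with the following property. For every $H\geq0$, one can compute $\Kh(\widehat\beta;\Z)$ in time $O_{n,H}(c^a)$ for all $\beta\in B_n$ with $c$ crossings and $\ent(\beta)\leq H$.
\end{theorem}

The case $H=0$ includes the standard braids of all iterated torus links, and so the links of plane curve singularities of bounded multiplicity. These may be given by any word for any conjugate braid.

The conjecture also becomes true if strands are replaced by bridges. A link diagram \emph{has $r$ bridges} if it is divided into $r$ overpasses and $r$ underpasses.

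\begin{corollary}\label{cor:bridge}
For every $r$, the integral Khovanov homology of a connected diagram with $r$ bridges can be computed in time polynomial in the number of crossings.
\end{corollary}

Our next result says that geometric complexity is the right parameter. For a field $\F$, let $s_\F(\beta)$ be the least number of loopless diagrams in a complex that is homotopy equivalent over $\F$ to the Bar-Natan complex $\BN\beta$.

\begin{theorem}\label{thm:size}
For every $n$ there are constants $a$ and $C$ such that, for all $\beta\in B_n$ and all fields $\F$,
\[
\|\beta\|/C\ \leq\ s_\F(\beta)\ \leq\ \|\beta\|^a .
\]
Let $w$ be a braid word of length $c$, and let $S$ be the largest geometric complexity of a prefix of $w$. Scanning $w$ takes at least $S/C$ steps, with integer or field coefficients. Over a finite field it takes time polynomial in $c$ and $S$.
\end{theorem}

So the algorithm of Theorem \ref{thm:main} is optimal, up to a polynomial, among all algorithms that write down a complex for the braid. For the powers of a braid we obtain a dichotomy.

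\begin{theorem}\label{thm:powers}
For a word $w$ representing a braid $\beta$, the following are equivalent.
\begin{enumerate}
\item $\ent(\beta)=0$.
\item Scanning $w^m$ over a finite field takes time polynomial in $m$.
\item The dimension of $\Kh(\widehat{\beta^m};\F_2)$ is bounded by a polynomial in $m$.
\end{enumerate}
If $\ent(\beta)>0$, then scanning $w^m$ takes $\Omega(e^{m\ent(\beta)})$ steps, and
\[
\limsup_{m\to\infty}\ \tfrac1m\log\dim\Kh(\widehat{\beta^m};\F_2)\ \geq\ \tfrac12\ent(\beta).
\]
\end{theorem}

The word $w=\sigma_1\cdots\sigma_{n-1}$ gives a positive answer to \cite[Question 8.3]{KeS} over every finite field. Over $\Z$, torus links are handled by Theorem \ref{thm:main}, whose algorithm differs from scanning. The exponential examples of \cite[Theorem 1.2]{KeS} are instances of the other half of the dichotomy.

Finally, a short argument removes the dependence on the number of strands from \cite[Theorem 1.4]{KeS}.

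\begin{proposition}\label{prop:extremal}
For every $k$ there is a polynomial time algorithm which takes any connected link diagram $L$ and returns $\Kh^{i,*}(L;\Z)$ for $i\leq -n_-(L)+k$ and for $i\geq n_+(L)-k$.
\end{proposition}

The upper bounds start from a theorem of Dynnikov and Wiest \cite{DW}, which writes a braid as an efficient product of twists. We simplify the complex of a twist by sliding turnbacks through it. This idea goes back to Sto\v si\'c \cite{Sto} and Rozansky \cite{Roz}, and it underlies Ren's bound on the homology of torus links \cite[Proposition 8.4]{KeS}. Other simplifications of torus braid complexes appear in \cite{Kel,CGLS}. Our task is to carry out the simplification over $\Z$ in polynomial time, with control of the coefficients.

The lower bound rests on the work of Khovanov and Seidel \cite{KhS}. Complexes generated by tuples of intersection points of curves are familiar from Floer-theoretic models of Khovanov homology \cite{Man,ALR}, and the relation between dilatation and the growth of bimodules was observed in bordered Floer theory in \cite{LOT}.

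\textbf{What is left of Conjecture \ref{conj}?}
We do not settle it. The number $\|\beta\|$ can be exponential in $c$, and then Theorem \ref{thm:main} gives only exponential time. By Theorem \ref{thm:size}, no algorithm that lists the generators of a braid complex can do better. In particular, our results do not contain the $3$-braid theorem of \cite{KeS}, which avoids such a list.

\section{Preliminaries}

We fix $n\geq2$. Unless stated otherwise, the constants $a$ and $C$ and all implied constants depend only on $n$, and they may change from line to line.

We work in Bar-Natan's category of dotted cobordisms over $\Z$ \cite{BN05}, with the conventions of \cite[\S2]{KeS}. After delooping, each object is a direct sum of shifted loopless diagrams. All our complexes are bounded and come with such a decomposition. The \emph{size} of a complex is its number of summands. The symbol $\otimes$ denotes vertical stacking followed by delooping, and $\one$ is the identity tangle. The homotopy type of $\BN T$ is an isotopy invariant of the tangle $T$, and a change of orientation only shifts its gradings. Grading shifts are carried along as pairs of integers, and we mostly leave them out of the notation.

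The morphisms between two loopless diagrams form a free abelian group with a finite basis of dotted discs \cite[Lemma 5.2]{KeS}. For a matrix $\varphi$ of such morphisms, let $|\varphi|$ be a large constant times the sum of the absolute values of all its coefficients. There are finitely many loopless diagrams with at most $n$ endpoints at the top and at the bottom. We can therefore choose the constant so that
\begin{equation}\label{eq:norm}
|\varphi\psi|\leq|\varphi|\,|\psi|,\qquad |\varphi\otimes\psi|\leq|\varphi|\,|\psi| .
\end{equation}
Both products can be computed in time polynomial in the sizes of the matrices and the logarithms of their norms.

Over a field, a degree preserving morphism between shifted loopless diagrams is either a multiple of an identity or strictly changes the shift, always in the same direction. It follows in the usual way that repeated Gaussian elimination \cite{BN07} ends in a \emph{minimal complex}, which depends up to isomorphism only on the homotopy type. The size of the minimal complex of $\BN\beta$ is $s_\F(\beta)$.

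\subsection{Comparisons and perturbation}

A \emph{comparison} from a complex $Y$ to a complex $Y'$ is a triple $(f,g,h)$. Here $f\colon Y\to Y'$ is a homotopy equivalence, $g\colon Y'\to Y$ is a chain map, and $gf-\id=dh+hd$. Comparisons can be shifted, added, and tensored with a complex. They can also be composed: $(f_1,g_1,h_1)$ followed by $(f_2,g_2,h_2)$ is $(f_2f_1,\ g_1g_2,\ h_1+g_1h_2f_1)$.

\begin{lemma}[Perturbation lemma]\label{lem:hpl}
Let $(Y,d)=\bigoplus_pY_p$ and $(Y',d')=\bigoplus_pY'_p$ be finite direct sums of complexes, indexed by integers. Let $(f,g,h)$ be a direct sum of comparisons from $Y_p$ to $Y_p'$. Suppose that $d+\delta$ is a differential on $Y$ and that $\delta$ strictly increases $p$. Put $\Pi=\sum_{k\geq0}(\delta h)^k\delta$. Then $d'+f\Pi g$ is a differential on $Y'$, and
\[
(f+f\Pi h,\quad g+h\Pi g,\quad h+h\Pi h)
\]
is a comparison from $(Y,d+\delta)$ to $(Y',d'+f\Pi g)$.
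\end{lemma}

\begin{proof}
The identities are those of the homological perturbation lemma in the form of \cite{Cr}, which needs no side conditions. The map $f+f\Pi h$ is triangular with homotopy equivalences on the diagonal, so it is a homotopy equivalence.
\end{proof}

\subsection{Twist words and curves}

For a set $I$ of at least two consecutive strands, let $\Delta_I$ be the positive half twist on $I$. We write $\Delta_n$ when $I$ consists of all $n$ strands. A \emph{twist word} is a product $\Delta_{I_1}^{k_1}\cdots\Delta_{I_r}^{k_r}$ with all $k_i\neq0$, and its \emph{weight} is $\prod_i(1+|k_i|)$. Let $W(\beta)$ be the least weight of a twist word for $\beta$. Then $W(\beta\gamma)\leq W(\beta)W(\gamma)$. The number $\log_2W(\beta)$ is called the $\Delta$-length in \cite{DW}.

\begin{theorem}[Dynnikov, Wiest \cite{DW}]\label{thm:DW}
There is a constant $a$ such that $W(\beta)\leq\|\beta\|^a$ for all $\beta\in B_n$.
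\end{theorem}

The punctures cut the real axis into segments $b_0,\dots,b_n$, from left to right. The path $\mathbf b=b_0\cup\dots\cup b_{n-1}$ starts on the boundary and visits every puncture. Let $\kappa(\beta)$ be the sum, over $0\leq i,j\leq n-1$, of the minimal number of interior intersections of $b_i$ with an arc isotopic to $\beta(b_j)$.

\begin{lemma}\label{lem:curves}
We have $\|\beta\|\leq C(1+\kappa(\beta))$.
\end{lemma}

\begin{proof}
Isotope each chord of $E$ so that it follows the boundary to the start of $\mathbf b$, runs along the upper side of $\mathbf b$, crosses it, and returns along the lower side and the boundary. Represent $\beta$ so that all the arcs $\beta(b_j)$ are in minimal position with all the arcs $b_i$. Then $\beta(E)$ runs at most $2(n-1)$ times along $\beta(\mathbf b)$, and it crosses $\mathbf b$ a bounded number of times near each puncture and near the boundary. So it meets $\mathbf b$ at most $C(1+\kappa(\beta))$ times.

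Cutting $D_n$ along $\mathbf b$ leaves a disc in which $b_n$ is a chord. The pieces of $\beta(E)$ in this disc can be isotoped to meet $b_n$ at most once each.
\end{proof}

\section{Twists in polynomial time}\label{sec:twists}

Let $X_n$ be the cube complex of a positive word for the full twist $\Delta_n^2$, shifted so that its summand $\one$ lies in bidegree $(0,0)$. For $n\leq1$ put $X_n=\one$. We construct small models for the powers of $X_n$. The comparisons between consecutive models are part of the statement because the induction needs them.

\begin{proposition}\label{prop:twists}
For every $n\geq0$ there are complexes $Y^n_0=\one,\ Y^n_1,\ Y^n_2,\dots$ over $\Z$ and comparisons from $X_n\otimes Y^n_m$ to $Y^n_{m+1}$, all computable in time polynomial in $m$. The size of $Y^n_m$ is $O\big((1+m)^{\lfloor n/2\rfloor}\big)$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n\leq1$ take $Y^n_m=\one$. Let $n\geq2$, and write $X=X_n$ and $Y_m=Y_m^n$.

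List the summands $Z_0=\one,Z_1,\dots,Z_N$ of $X$ by increasing homological degree, so that the differential of $X$ strictly increases the index. For $i\geq1$ the diagram $Z_i$ has $j_i\leq n-2$ through strands. Thus $Z_i=A_i\otimes B_i$, where $B_i$ joins $n$ points to $j_i$ points using only caps, and $A_i$ joins $j_i$ points to $n$ points using only cups. A full twist is a rotation of the disc, so it slides through $A_i$. We fix once and for all a comparison
\begin{equation}\label{eq:slide}
\text{from}\quad X\otimes A_i\quad\text{to a shift of}\quad A_i\otimes X_{j_i}.
\end{equation}

\textbf{The form of $Y_m$.} The complex $Y_m$ will consist of \emph{blocks} numbered $0,\dots,mN$. Block $0$ is $\one$. For $0\leq l<m$ and $1\leq i\leq N$, block $lN+i$ is a shift of the complex
\[
A_i\otimes Y^{j_i}_l\otimes B_i .
\]
The differential of $Y_m$ will be the sum of the differentials of the blocks and of components $\delta_{qp}$ from block $p$ to block $q$, for $q>p$. We will also find numbers $K_m\geq1$ with
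\begin{equation}\label{eq:weight}
|\delta_{qp}|\leq K_m^{\,q-p}.
\end{equation}
The complex $Y_0=\one$ has this form, with $K_0=1$.

\textbf{The step from $m$ to $m+1$.} Divide $X\otimes Y_m$ into blocks as follows. The product of $X$ with block $0$ is split into the blocks $Z_0,\dots,Z_N$, numbered $0,\dots,N$, each with zero differential. For $p\geq1$, the product of $X$ with block $p$ is a single block, numbered $p+N$.

There are two kinds of components between different blocks. The first are the components of the differential of $X$ among the blocks $0,\dots,N$. The second come from $\id_X\otimes\delta_{qp}$, and they increase the block number by at least $q-p$. Let $K\geq1$ bound the norms of the differential and of the identity of $X$. By \eqref{eq:norm} and \eqref{eq:weight}, every component that increases the block number by $r$ has norm at most $(KK_m)^r$.

On the blocks $0,\dots,N$ use the identity comparison. They already have the required form, since $Z_i=A_i\otimes Y_0^{j_i}\otimes B_i$. On block $(l+1)N+i$ use the composite comparison
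\[
X\otimes A_i\otimes Y_l^{j_i}\otimes B_i\ \longrightarrow\ A_i\otimes X_{j_i}\otimes Y_l^{j_i}\otimes B_i\ \longrightarrow\ A_i\otimes Y_{l+1}^{j_i}\otimes B_i .
\]
The first arrow comes from \eqref{eq:slide} and the second from the induction on $n$. These comparisons are computed in time polynomial in $m$. Hence all their maps have norm at most some $M_m\geq1$, where $\log M_m$ is bounded by a polynomial in $m$.

Lemma \ref{lem:hpl} now produces a complex $Y_{m+1}$ of the required form, together with a comparison from $X\otimes Y_m$ to $Y_{m+1}$.

\textbf{The coefficients.} The new component from block $p$ to block $q=p+r$ is a sum over chains $p=p_0<p_1<\dots<p_k=q$, of which there are at most $2^{r}$. The term of a chain has the form $f\delta h\delta\cdots h\delta g$. It contains $k+1\leq2r$ maps from the block comparisons, and the norms of its factors $\delta$ have product at most $(KK_m)^r$. So \eqref{eq:weight} holds for $Y_{m+1}$ with
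\[
K_{m+1}=2KM_m^2K_m .
\]
Therefore $\log K_m$ is bounded by a polynomial in $m$. Since $q-p\leq mN$, all coefficients of $Y_m$ have polynomially many digits. The same sum over chains bounds the coefficients of the new comparison and of the partial sums of $\Pi$.

\textbf{Size and time.} No circles are formed in $A_i\otimes Y^{j_i}_l\otimes B_i$. So the size of $Y_m$ is
\[
1+\sum_{l<m}\sum_{i=1}^N\operatorname{size}(Y_l^{j_i})=O\big((1+m)^{1+\lfloor(n-2)/2\rfloor}\big),
\]
as claimed. The matrix $\Pi$ is found with $O(m+1)$ products of matrices whose dimensions and numbers of digits are polynomial in $m$. Each step therefore takes polynomial time.
\end{proof}

\begin{remark}
A bound for the new coefficients in terms of the largest old coefficient would be doubly exponential in $m$, because chains can have length of order $m$. The exponent $q-p$ in \eqref{eq:weight} is what avoids this.
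\end{remark}

\begin{corollary}\label{cor:twist}
For $k\neq0$, a complex homotopy equivalent to $\BN{\Delta_I^k}$, of size at most $(1+|k|)^a$, can be computed in time polynomial in $|k|$.
\end{corollary}

\begin{proof}
For $k=2m>0$, take the appropriate shift of $Y_m^{|I|}$ and add vertical strands on both sides. For odd $k>0$, tensor with one more copy of $\BN{\Delta_I}$. For $k<0$, take the dual of the complex for $-k$, which is a complex for the mirror image. Constant factors are absorbed in the exponent because $1+|k|\geq2$.
\end{proof}

\section{Khovanov homology of braids of small complexity}

\begin{lemma}\label{lem:product}
Given a twist word of weight $M$ for $\beta$, one can compute in time polynomial in $M$ a complex over $\Z$, of size at most $M^a$, that is homotopy equivalent to $\BN\beta$. One can also compute $\Kh(\widehat\beta;\Z)$ in time polynomial in $M$.
\end{lemma}

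\begin{proof}
Tensor the complexes of Corollary \ref{cor:twist}, without further simplification. Stacking two loopless diagrams creates at most $n$ circles, so the product has size at most
\[
\prod_i2^n(1+|k_i|)^a\leq M^{a+n}.
\]
There are at most $\log_2M$ factors, so by \eqref{eq:norm} the coefficients have polynomially many digits. Closing up and delooping gives a complex of free abelian groups whose rank is at most $2^n$ times this size. Its homology is read from Smith normal forms, which are computed in polynomial time \cite{KB}.
\end{proof}

\begin{lemma}\label{lem:count}
There are at most $2M^a$ twist words of weight at most $M$. Each has length $O(M)$ in the Artin generators, and they can be listed in time polynomial in $M$.
\end{lemma}

\begin{proof}
Choose $a$ so that $\sum_I\sum_{k\neq0}(1+|k|)^{-a}\leq\frac12$. The sum of $(\text{weight})^{-a}$ over all twist words is then at most $2$, which gives the count. The length bound follows from $\sum|k_i|\leq\prod(1+|k_i|)$. To list the words, extend them one factor at a time while the weight stays at most $M$.
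\end{proof}

\begin{algorithm}
\caption{Khovanov homology of a closed $n$-braid}\label{alg}
\textbf{Input} A word for $\beta\in B_n$\\
\textbf{Output} $\Kh(\widehat\beta;\Z)$
\begin{algorithmic}[1]
\State For $M=1,2,4,\dots$ list the twist words of weight at most $M$, until one represents $\beta$.\label{line:search}
\State Compute the complex of Corollary \ref{cor:twist} for each factor of this word.
\State Tensor these complexes, close up and deloop.
\State Read off the homology from the Smith normal forms of the differentials.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use Algorithm \ref{alg}. Equality of braids is tested in polynomial time with Garside normal forms \cite{EM}. By Lemma \ref{lem:count}, Line \ref{line:search} finds a twist word of weight at most $2W(\beta)$ in time polynomial in $c$ and $W(\beta)$. By Lemma \ref{lem:product}, the remaining lines take time polynomial in $W(\beta)$. Theorem \ref{thm:DW} completes the proof.
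\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bridge}]
Let the diagram have $c\geq1$ crossings and put $n=2r$. Remove from the sphere a small disc that misses the diagram, and puncture the $n$ points where an overpass meets an underpass.

Draw an embedded path $U$ that starts on the boundary and runs through the underpasses one after another, using $r$ connecting arcs. Then draw a path $V$ of the same kind through the overpasses, with the same starting point. Each connecting arc can be chosen as a simple path in the dual of the plane graph drawn so far, so it multiplies the number of edges by a bounded factor. Hence $U$ and $V$ cross $O(c)$ times.

Identify the punctured disc with $D_n$ so that $U=\mathbf b$, and let $\beta$ be the braid with $\beta(\mathbf b)=V$. The link is the plat closure of $\beta$, and $\kappa(\beta)=O(c)$. By Lemma \ref{lem:curves} and Theorem \ref{thm:DW}, $W(\beta)$ is bounded by a polynomial in $c$.

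The action of $\beta$ on the free group $\pi_1(D_n)$ can be read from the crossings of $V$ with $U$. A twist $\Delta_I^k$ multiplies word lengths in this group by at most $C(1+|k|)$. So we can check whether a twist word represents $\beta$ in time polynomial in $c$ and its weight. Now run Algorithm \ref{alg} with this test, take the plat closure in place of the braid closure, and shift the gradings according to the orientation of the link.
\end{proof}

\section{Lower bounds and the scanning algorithm}

We recall two results. Khovanov and Seidel \cite{KhS} associate to $\beta\in B_n$ a complex $R_\beta$ of bimodules over a ring $A$ with projective modules $P_0,\dots,P_{n-1}$. By \cite[Theorem 1.1]{KhS}, the total rank of the homology of $\operatorname{Hom}(P_i,R_\beta\otimes_AP_j)$ is twice the geometric intersection number of $b_i$ and $\beta(b_j)$. Their intersection number also counts common endpoints, so it is at least ours. Summing over $i$ and $j$ gives
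\begin{equation}\label{eq:KS}
\operatorname{rank}H^*(R_\beta)\geq2\kappa(\beta).
\end{equation}

Chen and Khovanov \cite{ChK} construct an additive functor $\mathcal F$ from crossingless $(n,n)$-tangles and their cobordisms to bimodules over their ring $A^{1,n-1}$. These bimodules are free of finite rank over $\Z$. The functor is defined by Khovanov's Frobenius algebra, so it respects the dotted relations. The ring $A^{1,n-1}$ is $A$, and $\mathcal F\BN\beta$ is $R_\beta$ up to a shift; see also \cite{AGW}. Other conventions replace $\beta$ by its mirror image or its inverse, and neither changes $\kappa(\beta)$.

By \emph{scanning} a word of length $c$ we mean the following case of Bar-Natan's algorithm. Start with $\one$. For $t=1,\dots,c$, tensor with the complex of the $t$-th crossing, deloop, and apply Gaussian elimination until no isomorphism is left. At the end, close up and take homology.

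\begin{proof}[Proof of Theorem \ref{thm:size}]
Lemma \ref{lem:product} and Theorem \ref{thm:DW} give
\[
s_\F(\beta)\leq W(\beta)^a\leq\|\beta\|^{a'} .
\]
For the lower bound, apply $\mathcal F\otimes\F$ to the minimal complex of $\BN\beta$. The result has dimension at most $Cs_\F(\beta)$, because there are finitely many loopless diagrams. Its homology is $H^*(R_\beta\otimes\F)$, which has dimension at least $2\kappa(\beta)$ by \eqref{eq:KS} and universal coefficients. So $\kappa(\beta)\leq Cs_\F(\beta)$. Since $s_\F(\beta)\geq1$, Lemma \ref{lem:curves} gives $\|\beta\|\leq Cs_\F(\beta)$.

Let $\beta_t$ be the prefix of $w$ of length $t$. After step $t$, the scanning algorithm holds a complex homotopy equivalent to $\BN{\beta_t}$. A complex over $\Z$ gives one of the same size over any field. So the algorithm writes down a complex of size at least $S/C$.

Over a field, the complex held after step $t$ is minimal, so its size is at most $S^a$. The next crossing multiplies the size by at most $3$. Each Gaussian elimination removes two summands and costs a number of field operations quadratic in the size. The total number of field operations, including those for the closure, is therefore polynomial in $c$ and $S$. Over a finite field each takes constant time.
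\end{proof}

\begin{remark}
An implementation may close a strand as soon as no later crossing involves it. Closing strands increases the size of a minimal complex by at most a factor $2^n$, so the upper bound still holds. The lower bound holds for the prefixes scanned before the first strand is closed.
\end{remark}

The proof also shows that
\begin{equation}\label{eq:Wback}
\|\beta\|\leq C\,W(\beta)^a ,
\end{equation}
which is the easier half of the comparison in \cite{DW}.

\section{Braids of bounded entropy}

To prove Theorem \ref{thm:entropy} we show that a braid of bounded entropy has a conjugate of polynomial weight, and that such a conjugate can be recognized. We use four known results.

\begin{enumerate}
\item[(F1)] Modulo the centre, $B_k$ has finitely many conjugacy classes of periodic braids, and finitely many of pseudo-Anosov braids with entropy at most a given number \cite{Iv}.
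\item[(F2)] If $\beta^N$ and $\gamma^N$ are conjugate for some $N\geq1$, then so are $\beta$ and $\gamma$ \cite{GM}.
\item[(F3)] For fixed $n\geq4$, the canonical reduction system of an $n$-braid can be computed in polynomial time, in normal coordinates \cite{BW}. Its components, and hence the sets of punctures they enclose, can then be found in polynomial time \cite{AHT}.
\item[(F4)] Each conjugacy class of $B_k$ contains a finite, nonempty, canonical subset, its super summit set. For fixed $k$, a braid can be conjugated into this set in polynomial time, and the conjugating braid is found as well \cite{EM,BKL}.
\end{enumerate}

Choose $N$ so that $\beta^N$ is pure. Let $\Lk(\beta)$ be the largest absolute value of a linking number of two strands of $\beta^N$, divided by $N$. This is a conjugacy invariant, it does not depend on $N$, and it is at most the length of any word for $\beta$. We call a curve in $D_n$ \emph{round} if it is a circle centred on the real axis.

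\begin{lemma}\label{lem:exists}
There are constants $r=r(n)$ and $C=C(n,H)$ such that every $\beta\in B_n$ with $\ent(\beta)\leq H$ is conjugate to a braid $\gamma$ with $W(\gamma)\leq C(1+\Lk(\beta))^r$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $H$ at once. The case $n=1$ is trivial. Conjugate $\beta$ so that the outermost curves of its canonical reduction system are round. Together with small circles around the remaining punctures, they divide the strands into $k\geq2$ tubes. Then
\[
\beta=\cab(\beta_0)\cdot(\beta_1\sqcup\dots\sqcup\beta_k).
\]
Here $\beta_0\in B_k$ is periodic or pseudo-Anosov with $\ent(\beta_0)\leq H$, the braid $\cab(\beta_0)$ is its parallel cable, and $\beta_i$ lies inside the $i$-th tube.

Conjugating by a cable replaces $\beta_0$ by any conjugate. By (F1) we may assume that $\beta_0=f\Delta_k^{2m}$, with $f$ in a finite set depending on $n$ and $H$. Linking numbers between different tubes give $|m|\leq\Lk(\beta)+\Lk(f)$. Moreover
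\[
\cab(\beta_0)=\cab(f)\,\Delta_n^{2m}\prod_I\Delta_I^{-2m},
\]
where $I$ runs over the tubes with at least two strands. So $W(\cab(\beta_0))\leq C(1+\Lk(\beta))^{n+1}$.

The braid $\beta_0$ permutes the tubes. Conjugating by braids inside the tubes, we can arrange that each cycle of tubes contains at most one nontrivial $\beta_i$, and we can replace that $\beta_i$ by any conjugate; compare \cite{GMW}. If the cycle has length $\ell\leq n$, then $\beta_i$ is the braid that $\beta^\ell$ induces in the tube, up to conjugacy. Hence $\ent(\beta_i)\leq nH$ and $\Lk(\beta_i)\leq n\Lk(\beta)$. The induction hypothesis applies to each $\beta_i$, and the lemma follows because $W$ is submultiplicative.
\end{proof}

\begin{lemma}\label{lem:test}
For $n\geq4$ and $H\geq0$ there is a test on pairs of words for $\beta,\gamma\in B_n$ with the following properties. It accepts only conjugate pairs. It accepts every conjugate pair with $\ent(\beta)\leq H$. Its running time is bounded by a polynomial whose degree depends only on $n$.
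\end{lemma}

\begin{proof}
By (F2) we may replace both braids by their $n!$-th powers and $H$ by $n!\,H$. So assume that they are pure.

Let $\mathcal L(\beta)$ consist of the sets of punctures enclosed by the canonical reduction curves of $\beta$, together with the singletons and the set of all punctures. It is computed by (F3). The \emph{children} of $S\in\mathcal L(\beta)$ are the maximal members of $\mathcal L(\beta)$ properly contained in $S$. If $|S|\geq2$, choose one strand in each child of $S$ and delete all other strands. This leaves a pure braid $\beta_S$ whose strands are labelled by the children of $S$.

We claim that $\beta$ and $\gamma$ are conjugate if and only if there is a permutation $\pi$ with the following properties.
\begin{enumerate}
\item[(i)] $\pi$ carries $\mathcal L(\beta)$ to $\mathcal L(\gamma)$.
\item[(ii)] For every $S$, the braids $\beta_S$ and $\gamma_{\pi S}$ are conjugate by a braid that matches their labels according to $\pi$.
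\end{enumerate}
The pure braids that preserve a family of disjoint round curves form a direct product of pure braid groups, one for each $S$. The factors are included by cabling, and the projections are the deletions of strands just described. Any reduction system can be made round by a conjugation, and a conjugation changes each $\beta_S$ only by a conjugation that respects labels. Thus $\beta_S$ is well defined up to such conjugations, and conjugate braids satisfy (i) and (ii). Conversely, given $\pi$, conjugate $\beta$ and $\gamma$ so that their reduction systems become the same round family, with the punctures matched by $\pi$. By (ii) their components in the direct product are conjugate. This proves the claim.

It remains to check (ii) for each of the $n!$ permutations. Suppose that $\beta_S$ has $k$ strands. Reject $\pi$ unless $\beta_S$ and $\gamma_{\pi S}$ have the same exponent sum. Multiply both by the power of $\Delta_k^2$ that brings this sum into $[0,k(k-1))$.

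If $\ent(\beta)\leq H$, then $\beta_S$ is periodic or pseudo-Anosov with entropy at most $H$. By (F1) it now lies in one of finitely many conjugacy classes. Let $\Sigma$ be the union of their super summit sets. We store the finite set $\Sigma$ and, for each $x,y\in\Sigma$, the set of permutations of braids conjugating $x$ to $y$. These tables depend only on $n$ and $H$. Use (F4) to conjugate both braids into their super summit sets. If either result lies outside $\Sigma$, reject $\pi$. Otherwise the tables and the two conjugating braids decide (ii) for $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
For $n\leq3$ this follows from \cite[Theorem 1.3]{KeS}. For $n\geq4$, run Algorithm \ref{alg} with the test of Lemma \ref{lem:test} in place of the equality test in Line \ref{line:search}. By Lemma \ref{lem:exists}, it finds a twist word for a conjugate of $\beta$ with weight at most $2C(n,H)(1+c)^{r(n)}$. Conjugate braids have the same closure. Lemmas \ref{lem:product}, \ref{lem:count} and \ref{lem:test} bound the running time by a polynomial whose degree depends only on $n$.
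\end{proof}

\section{Powers of a braid}

The lower bound on homology in Theorem \ref{thm:powers} combines four known results. All homology groups in this list have coefficients in $\F_2$, and $\AKh$ denotes annular Khovanov homology.

\begin{enumerate}
\item[(G1)] For every braid $\gamma$ we have $\dim\Kh(\widehat{\gamma^2})\geq\dim\AKh(\widehat\gamma)$. This is the Smith inequality for $2$-periodic links \cite{SZ,BPS}.
\item[(G2)] If $\gamma$ has an odd number of strands, its axis lifts to a fibred knot $J$ in the double branched cover of $\widehat\gamma$, and $\dim\AKh(\widehat\gamma)\geq\dim\widehat{HFK}(J)$ \cite{Rob}. The monodromy of $J$ is the lift of $\gamma$ to the double branched cover of the disc.
\item[(G3)] The monodromy of a fibred knot $J$ of positive genus is freely isotopic to a map with fewer than $\dim\widehat{HFK}(J)$ fixed points \cite{Ni}; see also \cite{GS}.
\item[(G4)] Let $\varphi$ be a mapping class of a compact surface with negative Euler characteristic. The Nielsen numbers of its powers satisfy $\limsup\frac1m\log N(\varphi^m)=\ent(\varphi)$ \cite{Ji}.
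\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
In this proof constants may depend on $w$.

Suppose that $\ent(\beta)=0$. Then some power $\beta^N$ is a product of powers of Dehn twists about disjoint curves, possibly including the boundary. After a conjugation these curves are round. So every prefix of $w^m$ has the form
\[
g\,\Big(\prod_I\Delta_I^{2qk_I}\Big)\,g^{-1}u ,
\]
where $g$ and the $k_I$ are fixed, $q\leq m$, and $u$ has bounded length. Its weight is polynomial in $m$. Statement 2 follows from \eqref{eq:Wback} and Theorem \ref{thm:size}, and statement 3 from Lemma \ref{lem:product}.

Now suppose that $\ent(\beta)>0$, so that $n\geq3$. By Thurston's theory \cite{FLP} there is a closed curve $x$ such that every curve homotopic to $\beta^m(x)$ meets the real axis $\Omega(e^{m\ent(\beta)})$ times. The graph $E\cup\partial D_n$ is a spine of the punctured disc, so $x$ is homotopic to a fixed edge path in it. Hence $\beta^m(x)$ is homotopic to a curve that meets the axis $O(\|\beta^m\|)$ times. Thus $\|\beta^m\|=\Omega(e^{m\ent(\beta)})$, and Theorem \ref{thm:size} gives the lower bound for scanning.

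If $n$ is even, add a trivial strand. This keeps the entropy and doubles the dimension of annular Khovanov homology. Let $\varphi$ be the lift of the resulting braid to the double branched cover of the disc. Pseudo-Anosov pieces lift to pseudo-Anosov pieces with the same dilatation, because one-pronged singularities at punctures become regular points. So $\ent(\varphi)=\ent(\beta)$. By (G1), (G2) and (G3),
\[
\dim\Kh(\widehat{\beta^{2m}};\F_2)\ \geq\ \dim\AKh(\widehat{\beta^m};\F_2)\ \geq\ \tfrac12N(\varphi^m).
\]
The last inequality of the theorem follows from (G4). In particular, statements 2 and 3 both fail.
\end{proof}

\section{Extremal Khovanov homology of arbitrary diagrams}

Let $L$ be a connected diagram with $c$ crossings, and let $v$ be the number of circles in its all-$1$ smoothing. We use unshifted gradings. A generator with $i$ one-smoothings has homological degree $i$, and its quantum degree $j$ is $i$ plus the number of labels $1$ minus the number of labels $X$. The following bound is known from the spanning tree model \cite{CKS}. We include the short proof.

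\begin{lemma}\label{lem:support}
The unshifted integral Khovanov homology of $L$ vanishes unless $j-2i\geq v-c-2$.
\end{lemma}

\begin{proof}
If all crossings are nugatory, then $L$ is an unknot with $v=1+n_-$. Its unshifted homology has $j-2i=\pm1-n_+$, and $v-c-2=-1-n_+$.

Otherwise some crossing has two connected smoothings $L_0$ and $L_1$. We use induction on $c$ and the skein exact sequence. The all-$1$ smoothing of $L_0$ has at least $v-1$ circles, so $L_0$ satisfies the bound claimed for $L$. The all-$1$ smoothing of $L_1$ has $v$ circles, so $L_1$ has $j-2i\geq v-c-1$. It enters the sequence with both degrees raised by one, which lowers $j-2i$ by one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:extremal}]
By Lemma \ref{lem:support}, the homology in degrees $i\geq c-k$ lies in quantum degrees $j\geq c+v-2k-2$. It is determined by the chain groups in these quantum degrees with $i\geq c-k-1$.

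A generator with $t$ zero-smoothings has at most $v+t$ circles. If $p$ of them are labelled $X$, then $j\leq c+v-2p$. So the generators we need have $t\leq k+1$ and $p\leq k+1$, and there are $O_k(c^{2k+2})$ of them. We write down the differentials between them and compute Smith normal forms. The lowest homological degrees are obtained in the same way from the mirror image, with $k+1$ in place of $k$, by duality and universal coefficients.
\end{proof}

\section{Open questions}

The constant in Theorem \ref{thm:entropy} depends on tables indexed by conjugacy classes, and we have not estimated it.

\begin{question}
For fixed $n$, can $\Kh(\widehat\beta;\Z)$ be computed in time polynomial in $c$ and $e^{\ent(\beta)}$?
\end{question}

The factor $\frac12$ and the upper limit in Theorem \ref{thm:powers} come from the use of periodic links. The corresponding lower bound for $s_\F(\beta^m)$ needs neither.

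\begin{question}
Is $\liminf\frac1m\log\dim\Kh(\widehat{\beta^m};\F)\geq\ent(\beta)$ for every braid $\beta$ and every field $\F$?
\end{question}

In Section \ref{sec:twists} the integer coefficients stay short because the simplifications are made block by block. The scanning algorithm chooses its eliminations freely, and our bounds do not control its coefficients.

\begin{question}
Is there a rule for choosing Gaussian eliminations under which scanning over $\Z$ takes time polynomial in $c$ and $S$?
\end{question}

\end{document}
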